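\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\SRL}{\mathsf{SRL}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lm}{\mathsf{L}}
\newcommand{\Rm}{\mathsf{R}}
\numberwithin{equation}{section}

\begin{document}

\title[The FEP without commutativity]{Unilinear residuated lattices:\\ the FEP without commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galatos and Zhuang proved the finite embeddability property (FEP) for varieties of semiunilinear residuated lattices defined by a knotted identity, a weak commutativity identity and further equations over $\{\vee,\cdot,1\}$.
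We replace weak commutativity by two weaker conditions, one on groups and one on Zimin words.
For varieties defined by finitely many inequalities between monoid words, this gives an exact characterization of the FEP and of the finite model property.
In bounded width, and in particular for semilinear varieties, we remove both the knotted and the commutativity hypothesis and characterize the FEP by two equations.
We also show that the equational theory of semiunilinear residuated lattices is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

Residuated lattices are the algebraic models of substructural logics, and the finite embeddability property (FEP) is one of the main sources of decidability results for them; see \cite{GJKO}.
Galatos and Zhuang \cite{GZ} introduced the variety $\SRL$ generated by the unilinear residuated lattices.
It contains all residuated chains and, for each group $\Gamma$, the algebra $\m M_\Gamma$ obtained by adding bounds to the antichain $\Gamma$.
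By \cite[Theorem~5.3]{GZ}, a subvariety of $\SRL$ has the FEP if it is axiomatized by a \emph{knotted} identity $x^m\le x^n$ ($m\ne n$), a weak commutativity identity, and any further equations over $\{\vee,\cdot,1\}$.
Weak commutativity supplies a well-quasi-order, as in Cardona and Galatos \cite{CG}.
The more general results of Galatos, Greati, Ramanayake and St.~John \cite{GGRS} also assume it, outside the integral case.
Here we determine to what extent it is needed in $\SRL$.

In Section~\ref{s:stable} we study the unilinear residuated lattices that are \emph{stable}, in the sense that for all $y$ and all $a\le 1\le b$,
\begin{equation}\tag{S}\label{S}
ayb\le y\ \Rightarrow\ ayb^2\le y \qquad\text{and}\qquad bya\le y\ \Rightarrow\ b^2ya\le y.
\end{equation}
We show that, when only finitely many chains are involved, the words whose value lies below a given element form a regular language.

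In Section~\ref{s:FEP} we derive two FEP theorems.
First, a variety of bounded width defined by equations over $\{\vee,\cdot,1\}$ has the FEP if and only if it satisfies (\ref{S}) (Theorem~\ref{t:width}).
In particular, we axiomatize the variety generated by the finite residuated chains.
Wang \cite{Wang} did this for commutative chains and asked whether a non-commutative version of his variety has the FEP; we show that it does not.
For the second theorem, let $Z_1=x_1$ and $Z_{k+1}=Z_kx_{k+1}Z_k$ be the \emph{Zimin words}, and consider the following conditions on a variety $\V$.
\begin{enumerate}
\item[(K)] $\V$ satisfies a knotted identity.
\item[(B)] Every group $\Gamma$ with $\m M_\Gamma\in\V$ is locally finite.
\item[(Z)] $\V$ satisfies $w\le Z_k$ for some $k$ and some monoid word $w\neq Z_k$.
\end{enumerate}
We prove that every subvariety of $\SRL$ that is axiomatized by equations over $\{\vee,\cdot,1\}$ and satisfies (K), (B) and (Z) has the FEP (Theorem~\ref{t:knotted}).
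This properly contains \cite[Theorem~5.3]{GZ}.

In Section~\ref{s:neg} we prove the converse for varieties defined by finitely many inequalities between monoid words: there the FEP, the finite model property, and the conjunction of (K), (B) and (Z) are equivalent (Theorem~\ref{t:char}).
We do not know whether (Z) remains necessary for finite sets of axioms that involve joins.
The same construction shows that the equational theory of $\SRL$ is undecidable, and remains so after adding $x^m\le x^n$ for any $m\ge1$, $n\ge2$.

Several ideas come from earlier work.
The finite algebras are those of Blok and van Alten \cite{BvA}, in the form given by Galatos and Jipsen \cite{GJ}, and the link between their finiteness and regular languages is due to Hor\v c\'ik \cite{HoReg}.
Conditions (B) and (Z) are modeled on Sapir's work on the Burnside problem for semigroup varieties \cite{Sapir}; see \cite{RYZ} for a version for idempotent semirings.
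Square-free words were used in \cite{HoWP,CH} to prove undecidability for knotted residuated lattices that are not required to be semiunilinear.

\medskip

We now fix terminology and list the classical results that we use.
A residuated lattice is \emph{unilinear}, or a \emph{URL}, if it is linear, or else it has bounds $\bot,\top$ and any two incomparable elements have meet $\bot$ and join $\top$.
In a non-linear URL, two elements are comparable if they have a common lower bound other than $\bot$ or a common upper bound other than $\top$.
So comparability is an equivalence relation $\equiv$ on the elements other than the bounds; its classes are the \emph{chains} of the algebra.
We call a URL \emph{branching} if it is non-linear and $1\ne\top$.
The subdirectly irreducible members of $\SRL$ are URLs \cite[Theorem~3.5]{GZ}.

A variety has the \emph{FEP} if every finite partial subalgebra of a member embeds in a finite member; it is enough to check this for subdirectly irreducible members.
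The FEP implies the \emph{finite model property} (FMP), namely that the variety is generated by its finite members.

For a subset $X$ of an algebra, $X^*$ is the set of words over $X$ and $\langle X\rangle$ is the submonoid generated by $X$.
We use the same notation for a word and its value.
A \emph{factor} of a word is a contiguous subword.
By Higman's lemma \cite{Hig}, a language over a finite alphabet that is closed under inserting letters is regular.
For all $k$ and $s$, every sufficiently long word over $s$ letters has a factor obtained from $Z_k$ by substituting nonempty words for the variables \cite{BEM,Zim}.
For all $d$ and $e$, the finite $d$-generated groups of exponent dividing $e$ have bounded order \cite{Zel}.

\section{Stable unilinear residuated lattices}\label{s:stable}

\subsection{Properties}
By residuation, (\ref{S}) is equivalent to the two equations
\[
(1\wedge y/(yb))\,y\,b^2\le y,\qquad b^2\,y\,(1\wedge (by)\backslash y)\le y,\qquad\text{where } b=x\vee1 .
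\]
For a URL $\m A$, let $H$ be the set of elements comparable to $1$.
If $\m A$ is branching, let $U=\{x: x\top=\top=\top x\}$.
A much finer description of the elements outside $U$ is given in \cite{Zh}; the next lemma is all that we need.

\begin{lemma}\label{l:basic}
Let $\m A$ be a URL.
\begin{enumerate}
\item If $a\le1\le b$, then $ayb$ and $bya$ are comparable to $y$.
\item If $\m A$ is linear or branching, then $H$ is a totally ordered submonoid.
\end{enumerate}
If $\m A$ is branching, then also the following hold.
\begin{enumerate}
\item[(3)] $U$ is a submonoid with zero $\top$, and $\bot\notin U$. If $p,q\in U$ and $pxq\vee pyq\ne\top$, then $x$ and $y$ are comparable.
\item[(4)] If $y\notin H$, then $y\top=\top y$.
\item[(5)] If $h\in H$ and $h\top\neq\top$, then $h^2=h$, and $hvy=\bot$ for all $v\in A$ and $y\notin H$. The mirror image of this statement also holds.
\end{enumerate}
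\end{lemma}

\begin{proof}
(1) The element $ay$ is below both $y$ and $ayb$, and if $ay=\bot$ then $ayb=\bot$. The case of $bya$ is symmetric.

(2) The sets ${\downarrow}1$ and ${\uparrow}1$ are totally ordered submonoids; now apply (1) with $y=1$.

(3) If $x,y$ are incomparable, then $pxq\vee pyq=p\top q=\top$. The rest is immediate.

(4) Both sides equal $y\vee y^2$, since $\top=1\vee y$.

(5) We have $h\top\in H$, and $1\le h\top$ would give $\top\le h\top\top=h\top$. So $h\top\le1$ and $hvy\le h\top\wedge y\le 1\wedge y=\bot$.
If $h\ne\bot$, choose $y\notin H$. Then $h\vee y=\top$, so $h\le h\top=h^2\vee hy=h^2\le h$.
\end{proof}

\begin{lemma}\label{l:stable}
A URL that is finite or satisfies a knotted identity is stable.
\end{lemma}

\begin{proof}
Let $a\le1\le b$. There is $k\ge1$ with $a^k=a^{2k}$ or $b^k=b^{2k}$.
This is clear in a finite algebra, while $x^m\le x^n$ gives $a^m=a^{m+1}$ if $m<n$, and $b^n=b^{n+1}$ if $m>n$.
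Suppose that the first implication of (\ref{S}) fails.
By Lemma~\ref{l:basic}(1), $ayb\le y<ayb^2$, and so $a^kyb^k\le y\le a^kyb^{2k}$.
If $b^k=b^{2k}$, then $y=a^kyb^k$, hence $yb=y$.
If $a^k=a^{2k}$, then $y\le a^{2k}yb^{2k}\le y$, hence $ay=y$, and $yb=ayb\le y$ again gives $yb=y$.
In both cases $ayb^2=ay\le y$, a contradiction.
The second implication is symmetric.
\end{proof}

\begin{lemma}\label{l:dich}
Let $a\le1\le b$ in a stable URL.
If $ayb\le y$, then $ayb^k\le y$ for all $k\ge1$; otherwise $a^kyb>y$ for all $k\ge1$.
The mirror image also holds.
\end{lemma}

\begin{proof}
The first claim follows by applying (\ref{S}) to $b,b^2,b^4,\dots$.
If $ayb\not\le y$, then $ayb>y$ and so $a^kyb^k>y$.
By the first claim for $a^k$ we get $a^kyb\not\le y$, that is, $a^kyb>y$.
\end{proof}

\subsection{Tame sets}
In this subsection $\m A$ is a stable URL that is linear or branching.

A sequence $(x_n)$ in $A$ is \emph{geometric} if there are $p,q\in A$ and $c\in H$ such that, for every $N$, almost all $x_n$ lie between two of the elements $z_i=pc^iq$, $i\ge N$.
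Constant sequences are geometric, and so is any reindexing of a geometric sequence along a finite-to-one map.
Since $(z_i)$ is monotone, for each $b\in A$ either almost all $x_n$ are below $b$ or almost none are.
A subset of $A$ is \emph{tame} if every sequence in it has a geometric subsequence.
Finite sets, subsets of tame sets and finite unions of tame sets are tame.

\begin{lemma}\label{l:prod}
The termwise product of two geometric sequences is geometric. Hence the product of two tame sets is tame.
\end{lemma}

\begin{proof}
Let the sequences be governed by $pc^iq$ and $p'd^iq'$, and put $y=qp'$.
It suffices to show that for one of the two sequences $(c^iy)$ and $(yd^i)$, every $c^kyd^l$ with $k,l>N$ lies between two of its terms of index at least $N$.

Suppose that $c,d$ are on the same side of $1$.
Then $cy$ and $yd$ are comparable: either $y\in H$, or $y$ is a common lower or upper bound that differs from $\bot$ and $\top$.
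If $1\le c,d$ and $cy\le yd$, then $yd^l\le c^kyd^l\le yd^{k+l}$.
The other three possibilities follow by exchanging left and right or reversing the order.

Suppose that $c\le1\le d$. By Lemma~\ref{l:dich},
\[
c^ky\le c^kyd^l\le c^{k-1}y\ \text{ if } cyd\le y,\qquad yd^{l-1}\le c^kyd^l\le yd^l\ \text{ otherwise.}
\]
The case $d\le1\le c$ is symmetric.
\end{proof}

\begin{lemma}\label{l:descent}
A tame set contains no sequence with $1<y_n$ and $y_{n+1}^2<y_n$ for all $n$, and no sequence with $y_n<1$ and $y_n<y_{n+1}^2$ for all $n$.
\end{lemma}

\begin{proof}
Both properties pass to subsequences, so suppose that $(y_n)$ has one of them and is geometric, governed by $z_i=pc^iq$.

In the first case $(y_n)$ is strictly decreasing, which forces $c<1$.
Each $z_i$ is above some $y_n$, and each $y_n$ is above some $z_i$.
So all $z_i>1$, the sequence $(z_i)$ is not eventually constant, and $z_k^2<z_0$ for some $k$.
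Put $t=c^kqpc^k$, so that $z_{k+j}z_k=pc^jtq$ for all $j\ge0$.
If $t\ge1$, then $z_k^2\ge z_0$, which is false.
If $t\le1$, then $z_k\le z_{k+j}z_k\le z_j$ for all $j$, which is also false.
So $\m A$ is branching and $t\vee1=\top$.
As $c$ is not idempotent, $c\in U$ by Lemma~\ref{l:basic}(5).
Thus
\[
z_0\le p\top q=pc^j(t\vee1)c^jq=z_{k+j}^2\vee z_{2j}\qquad\text{for all }j,
\]
and this fails for large $j$.

In the second case we get in the same way that $c>1$, all $z_i<1$, the sequence $(z_i)$ is not eventually constant, and $z_k^2>z_0$ for some $k$.
Define $t$ as before. Then $t\not\le1$.
If $t\ge1$, then $z_k\ge z_{k+j}z_k\ge z_j$ for all $j$.
If $t\vee 1=\top$, then $z_j\le p\top q=z_k^2\vee z_0\le z_k$ for all $j$.
Both are impossible.
\end{proof}

The next result plays the role of Neumann's lemma on well-ordered subsets of ordered groups \cite{Neu}, and its proof also proceeds by archimedean classes.

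\begin{prop}\label{p:star}
If $Y\subseteq H$ is tame, then $\langle Y\rangle$ is tame.
\end{prop}

\begin{proof}
We first note that if $a\le1<f$, $af>1$ and $fa>1$, then
\begin{equation}\label{e:sort}
\text{a product of elements $\ge a$, at least $r+1$ of which are $\ge f$, is $\ge f^r$.}
\end{equation}
Indeed, the product is above a product of $r+1$ copies of $f$ and, say, $l$ copies of $a$.
If $af\le fa$, moving the copies of $a$ to the left shows that it is above $(a^lf)f^r$, and $a^lf\ge1$ by Lemma~\ref{l:dich}.
If $fa\le af$, we move them to the right.

Suppose that $Y$ is tame and $\langle Y\rangle$ is not.
We will find $f\in Y$ and $Y'\subseteq Y$ such that $\langle Y'\rangle$ is not tame and either
\begin{itemize}
\item $f>1$, and $y^2<f$ for all $y\in Y'$ with $y>1$; or
\item $f<1$, and $y^2>f$ for all $y\in Y'$ with $y<1$.
\end{itemize}
Repeating this with $Y'$ in place of $Y$ produces $f_1,f_2,\ldots\in Y$.
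Infinitely many of them lie on the same side of $1$, contradicting Lemma~\ref{l:descent}.

Take a sequence $(w_n)$ in $\langle Y\rangle$ with no geometric subsequence, and write each $w_n$ as a word over $Y$.
Let $a_n$ and $b_n$ be the least and the greatest among $1$ and the letters of $w_n$.
We may assume that one of the following cases holds for all $n$.

\emph{Case 1: exactly one of $a_nb_n$, $b_na_n$ is $\le1$.}
Dropping the index, by symmetry let $ab\le1<ba$. Then $a<1<b$, so $a$ and $b$ are letters of $w$.
By Lemma~\ref{l:dich}, $ab^2\le1<ba^2$.
Hence $b^2\le(ba)b^2=b(ab^2)\le b$ and $a^2\ge(ab)a^2=a(ba^2)\ge a$, so $a$ and $b$ are idempotent and $a\le w\le b$.
Also $a\le ab=a(ab)\le a$, so $ay=a$ whenever $a\le y\le b$.
Since $a$ occurs in $w$, we get $wa=w=wb$.
If $w\le1$ then $w=wa\le a$, and if $w\ge1$ then $w=wb\ge b$.
Thus $w_n\in\{a_n,b_n\}\subseteq Y$ for all $n$, contradicting the tameness of $Y$.

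\emph{Case 2: $a_nb_n>1$ and $b_na_n>1$.}
Then $b_n>1$ and $b_n\in Y$.
Two elements $>1$ are in the same \emph{class} if each is below a power of the other; the classes are totally ordered.
We may assume that $(b_n)$ is geometric and that the classes of its terms are strictly decreasing, strictly increasing or constant.
Lemma~\ref{l:descent} excludes the first option.
In the second, (\ref{e:sort}) gives $w_n^2\ge b_n>b_{n-1}^2$, and $w_n$ is below a power of $b_n$.
So $b_{n-1}<w_n<b_{n+1}$ and $(w_n)$ is geometric, a contradiction.

Hence all $b_n$ lie in one class $\alpha$.
By Lemma~\ref{l:descent} there is $f\in Y\cap\alpha$ with $y^2\ge f$ for all $y\in Y\cap\alpha$.
Let $r_n$ be the number of occurrences in $w_n$ of letters from $\alpha$, and let $g_n$ be the least of these letters.
Some power of $g_n$ is above $b_n$, so $a_ng_n>1$ and $g_na_n>1$ by Lemma~\ref{l:dich}.
By (\ref{e:sort}),
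\[
w_n\ge g_n^{r_n-1}\ge f^{\lfloor (r_n-1)/2\rfloor},
\]
and $w_n$ is also below a power of $f$.
If $(r_n)$ were unbounded, $(w_n)$ would have a geometric subsequence.
So we may assume that $r_n=r$ for all $n$.
Let $Y'$ be the set of letters outside $\alpha$ that occur in some $w_n$.
Then $w_n\in(\langle Y'\rangle Y)^r\langle Y'\rangle$, so $\langle Y'\rangle$ is not tame, by Lemma~\ref{l:prod}.
Every $y>1$ in $Y'$ lies in a class below $\alpha$, so $y^2<f$, as required.

\emph{Case 3: $a_nb_n\le1$ and $b_na_n\le1$.}
If $a_n=1$ then $w_n=1$, so we may assume that $a_n<1$.
The proofs of (\ref{e:sort}) and of Case~2 now apply with the order reversed.
They use that $fb\le1$ implies $fb^l\le1$, that $gb>1$ implies $g^lb>1$ (for $f,g\le1\le b$), and the mirror images of these facts, all of which are contained in Lemma~\ref{l:dich}.
\end{proof}

\begin{lemma}\label{l:reg}
Let $X\subseteq A$ be finite and let $F\subseteq X^*$ be a regular language that is closed under factors and has a tame set of values.
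Then $L=\{w\in F:w\le b\}$ is regular for every $b\in A$.
\end{lemma}

\begin{proof}
Otherwise there are words $x_1,x_2,\ldots\in F$ whose left quotients $\{v:x_nv\in L\}$ are pairwise distinct.
We may assume that they all give the same left quotient of $F$, and that $(x_n)$ is geometric.
Choose $v_n$ so that exactly one of $x_nv_n$ and $x_{n+1}v_n$ is in $L$.
Both words are then in $F$, and so is $v_n$.
Let $(v_{n_i})$ be a geometric subsequence.
By Lemma~\ref{l:prod}, the sequence
\[
x_{n_1}v_{n_1},\ x_{n_1+1}v_{n_1},\ x_{n_2}v_{n_2},\ x_{n_2+1}v_{n_2},\ \dots
\]
is geometric. But infinitely many of its terms are below $b$ and infinitely many are not.
\end{proof}

\subsection{Regularity}
We call a URL \emph{narrow} if it is not branching, or if every finitely generated submonoid of $U$ meets only finitely many chains.

\begin{theorem}\label{t:reg}
If $\m A$ is a stable narrow URL, $X\subseteq A$ is finite and $b\in A$, then $L=\{w\in X^*:w\le b\}$ is regular.
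\end{theorem}

\begin{proof}
If $1$ is the top element, $L$ is closed under inserting letters.
If $\m A$ is linear, we apply Proposition~\ref{p:star} and Lemma~\ref{l:reg} with $F=X^*$.
So let $\m A$ be branching, and put $H_0=\langle X\cap H\rangle$, $X_0=X\cap U$ and $U_0=\langle X_0\rangle$.
The set $H_0$ is tame by Proposition~\ref{p:star}.

We show that $U_0$ is tame.
Let $w\in X_0^*$ have value different from $\top$.
By Lemma~\ref{l:basic}(3), prefixes $p$ and $pv$ of $w$ lie in the same chain iff $v\in H$.
So the relation ``the factor between them has value in $H$'' is an equivalence on the cut points of $w$, the two ends included.
The number of its classes is at most the number $\kappa$ of chains that $U_0$ meets.
Let $Y_k$ be the set of values of those $w$ that have at most $k$ classes; thus $Y_0=\emptyset$.
Cutting $w$ at all points equivalent to its left end gives
\[
Y_k\subseteq\big\langle H\cap(X_0\cup X_0Y_{k-1}X_0)\big\rangle\cdot(\{1\}\cup X_0Y_{k-1}).
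\]
By Lemma~\ref{l:prod} and Proposition~\ref{p:star}, all $Y_k$ are tame. Hence so is $U_0\subseteq Y_\kappa\cup\{\top\}$.

Call a letter \emph{outer} if it is not in $H$.
Let $K$ be the set of words with at least one of the following properties.
\begin{enumerate}
\item[(a)] Some $h\in H$ with $h\top\ne\top$ occurs to the left of an outer letter, or some $h\in H$ with $\top h\neq\top$ occurs to the right of an outer letter.
\item[(b)] There are at least two occurrences of outer letters, and some outer letter of the word is not in $U$.
\end{enumerate}
The language $K$ is closed under inserting letters, so $F=X^*\setminus K$ is regular and closed under factors.
The values of $F$ lie in the tame set $H_0XH_0\cup H_0U_0H_0$, so $L\cap F$ is regular by Lemma~\ref{l:reg}.
It remains to see that inserting a letter in a word $w\in K$ does not increase its value, for then $L\cap K$ is regular as well.

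Words with property (a) have value $\bot$, by Lemma~\ref{l:basic}(5).
So let $w$ satisfy (b) but not (a).
Write $w=pvq$, where $v$ runs from the first to the last outer letter.
Then $p\top=\top=\top q$, and every letter of $v$ is outer or in $U$, so it commutes with $\top$.
Up to symmetry, $v$ has a factor $zgy$ with $z,y$ outer, $z\notin U$ and $g$ a word over $H\cap U$.
For $x=zg$ we have $x\vee xy=x\top=z\top\ne\top$, so $x\top=xy$ or $x\top=x$.
Either way $xy\top=xy$.
Therefore $v=\top v\top$ and $w=v$.
Any word obtained from $w$ by inserting a letter has value at most $\top v\top=w$.
\end{proof}

\section{The finite embeddability property}\label{s:FEP}

\begin{theorem}\label{t:embed}
Every finite partial subalgebra of a stable narrow URL $\m A$ embeds in a finite URL that satisfies all $\{\vee,\cdot,1\}$-equations of $\m A$ and whose width is at most that of $\m A$.
\end{theorem}

\begin{proof}
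Let $B$ be the finite subset and $W=\langle B\rangle$.
Call a subset of $W$ \emph{closed} if it is an intersection of sets
\[
\{w\in W: ywz\le b\}=W\cap{\downarrow}(y\backslash b/z),\qquad y,z\in W,\ b\in B.
\]
By \cite{GJ}, the closed sets form a residuated lattice that satisfies all $\{\vee,\cdot,1\}$-equations of $\m A$ and in which $\m B$ embeds.
It is unilinear by the proof of \cite[Theorem~5.3]{GZ}, which uses only the unilinearity of $\m A$ for this step.
It is finite by Theorem~\ref{t:reg}, since a regular language has finitely many two-sided quotients.
Finally, every closed set other than $W$ is a totally ordered downset of $W$.
So, given pairwise incomparable closed sets, we can choose in each an element lying in none of the others, and these elements form an antichain of $\m A$.
\end{proof}

\subsection{Bounded width}
Let $\SRL_k$ be the variety generated by the URLs of width at most $k$.
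Thus $\SRL_1$ is the variety of semilinear residuated lattices.
By J\'onsson's Lemma, the subdirectly irreducibles of $\SRL_k$ are URLs of width at most $k$, so they are narrow.

\begin{theorem}\label{t:width}
Let $\V$ be a subvariety of $\SRL_k$ axiomatized by equations over $\{\vee,\cdot,1\}$.
The subvariety generated by the finite members of $\V$ is axiomatized relative to $\V$ by \textup{(\ref{S})}, and it has the FEP.
Consequently, $\V$ has the FEP iff it has the FMP iff it satisfies \textup{(\ref{S})}.
\end{theorem}

\begin{proof}
A finite member of $\V$ is a subdirect product of finite URLs, so it satisfies (\ref{S}) by Lemma~\ref{l:stable}.
Conversely, by Theorem~\ref{t:embed}, every finite partial subalgebra of a stable subdirectly irreducible member of $\V$ embeds in a finite member of $\V$.
\end{proof}

\begin{corollary}\label{c:chains}
\begin{enumerate}
\item Every subvariety of $\SRL_k$ axiomatized by a knotted identity and any equations over $\{\vee,\cdot,1\}$ has the FEP.
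\item The variety generated by the finite residuated chains is axiomatized relative to $\SRL_1$ by
\[
y/(yx)=y/(yx^2)\qquad\text{and}\qquad (xy)\backslash y=(x^2y)\backslash y.
\]
It has the FEP and a decidable universal theory.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) follows from Lemma~\ref{l:stable}.
The equations in (2) clearly imply (\ref{S}).
Conversely, in a stable chain $uyx\le y$ is equivalent to $uyx^2\le y$.
This is immediate if $u,x$ are on the same side of $1$, and follows from Lemma~\ref{l:dich} otherwise.
The second equation is symmetric.
Decidability follows from the FEP and the finite axiomatization of $\SRL_1$ \cite{GJKO}.
\end{proof}

Wang \cite{Wang} showed that for commutative chains the single equation $x\backslash1=x^2\backslash1$ is enough.
He left open whether the FEP holds for $\mathbf{HpsUL}^*_\omega$-algebras, which are the bounded pointed semilinear residuated lattices that satisfy this equation and $xy\le1\Rightarrow yx\le1$.

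\begin{example}
Let $T=\{a^ib^j:i,j\ge0\}$ be the free commutative monoid on $a,b$, where $a^ib^j<a^{i'}b^{j'}$ iff $j<j'$, or $j=j'$ and $i>i'$.
Above $T$ place a chain $\{y_d:d\in\mathbb Z\}$ ordered like $\mathbb Z$, and above that an absorbing element $\infty$.
Define
\[
y_d\cdot a^ib^j=y_{d+j},\qquad a^i\cdot y_d=y_{d-i},\qquad a^ib^j\cdot y_d=\infty\ \ (j>0),\qquad y_dy_{d'}=\infty .
\]
This is a totally ordered monoid in which $xz\le1$ iff $x\le1$ and $z\le1$.
Its downsets form a bounded residuated chain, where $XZ\le1$ iff $X$ or $Z$ is empty or both are $\le1$.
So this chain is an $\mathbf{HpsUL}^*_\omega$-algebra, for any choice of the additional constant.
It is not stable, since $a<1<b$ and $ay_0b=y_0<ay_0b^2$.
By Lemma~\ref{l:stable}, $\mathbf{HpsUL}^*_\omega$-algebras do not have the FMP.
\end{example}

\subsection{Knotted subvarieties}
In unbounded width we have to prove narrowness.
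Note that $\equiv$ need not be a congruence on $U$, since a product can equal $\top$ while a product of comparable elements does not.

\begin{lemma}\label{l:gh}
Let $\m A$ be a branching URL, $g,h\in U$ and $k\ge2$. If $gh\in H$ and $(gh)^k\ne\top$, then $g^k\neq\top$.
\end{lemma}

\begin{proof}
The elements $gh$ and $g(hg)h$ lie in $H\setminus\{\top\}$, so $hg\in H$ by Lemma~\ref{l:basic}(3).
If $gh\le hg$ then $g^kh^k\le(gh)^k$, and if $hg\le gh$ then $h^kg^k\le(gh)^k$.
\end{proof}

\begin{lemma}\label{l:G}
Let $\m A$ be a branching URL that satisfies $x^m\le x^n$, where $e=|m-n|>0$, and let $G=\{x\in U:x^k\ne\top\text{ for all }k\}$.
\begin{enumerate}
\item If $x\in U$ and $x^n\ne\top$, then $x^e\in H$.
\item $G$ is a submonoid, $\Gamma=G/{\equiv}$ is a group of exponent dividing $e$, and $\m M_\Gamma$ satisfies all $\{\vee,\cdot,1\}$-equations of $\m A$.
\end{enumerate}
\end{lemma}

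\begin{proof}
(1) We have $x^{\min(m,n)}(1\vee x^e)=x^n\ne\top$, so Lemma~\ref{l:basic}(3) applies.

(2) The set $H\cap G$ is closed under products, since $ab\le\max(a,b)^2$.
Let $x,y\in G$. Put $a=x^e$ and $b=y^e$, which are in $H\cap G$, and $z=xbx^{e-1}$.
Then $x^{e-1}z^kx=(ab)^ka\neq\top$ for all $k$, so $z\in G$.
As $b\in H$, the element $z$ is comparable to $a$, so $z\in H$.
Since $z=(xy)(y^{e-1}x^{e-1})$, Lemma~\ref{l:gh} gives $xy\in G$.
Now $G$ is a submonoid that contains neither bound, so $\equiv$ is a congruence on it, and $x^e\equiv1$ by (1).
Finally, $G\cup\{\bot,\top\}$ is a $\{\vee,\cdot,1\}$-subalgebra of $\m A$ that maps homomorphically onto $\m M_\Gamma$.
\end{proof}

The following lemma adapts an argument of Sapir \cite{Sapir} from identities to inequalities.

\begin{lemma}\label{l:zimin}
If $\V$ satisfies \textup{(Z)}, then for every $k$ it satisfies some $w\le Z_N$, where $w$ is a word over $x_1,\dots,x_N$ with factor $x_1^k$.
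\end{lemma}

\begin{proof}
First let $k=2$, and let $w\le Z_l$ be given by (Z).
If $w$ has a variable other than $x_1,\dots,x_l$, we substitute $x_1^2$ for all such variables.
Otherwise, take the largest $i$ such that $w$ and $Z_l$ remain different after $x_1,\dots,x_{i-1}$ are deleted.
Substituting $1$ for these variables and renaming, we may assume that $i=1$. Thus
\[
Z_l=x_1y_1x_1\cdots y_rx_1,\qquad w=x_1^{a_0}y_1x_1^{a_1}\cdots y_rx_1^{a_r},
\]
where the $y_j$ are variables other than $x_1$ and some $a_j\ne1$.
If $a_j\ge2$, we are done.
If $a_j=0$, substitute $x_2$ for $x_1$ and $x_1x_{s+1}x_1$ for $x_s$ ($s\ge2$), and multiply by $x_1$ on both sides.
This turns $Z_l$ into $Z_{l+1}$ and creates a factor $x_1^2$ in $w$.

Now suppose that $px_1^2q\le Z_l$ and $p'x_1^kq'\le Z_N$ hold. Then
\[
Z_{l+N-1}=Z_N(Z_l,x_{l+1},\dots,x_{l+N-1})\ge p\cdot Z_N(x_1^2,\,qx_{l+1}p,\dots,qx_{l+N-1}p)\cdot q,
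\]
and the right-hand side is above a word with factor $x_1^{2k}$.
\end{proof}

\begin{theorem}\label{t:knotted}
Let $\V$ be a subvariety of $\SRL$ axiomatized by equations over $\{\vee,\cdot,1\}$.
If $\V$ satisfies \textup{(K)}, \textup{(B)} and \textup{(Z)}, then it has the FEP.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:stable} and Theorem~\ref{t:embed}, it suffices to show that every branching URL $\m A\in\V$ is narrow.
We use the notation of Lemma~\ref{l:G}.
Let $X\subseteq U$ be finite and $G_0=\langle X\cap G\rangle$.
Since $\m M_\Gamma\in\V$, condition (B) shows that $G_0$ meets a finite number $\kappa$ of chains.
Choose $j\ge\max(2,n)$ with $y^j=\top$ for all $y\in X\setminus G$.
Then
\begin{equation}\label{e:nil}
(yq)^{je}=\top\qquad\text{for all } y\in X\setminus G \text{ and } q\in U.
\end{equation}
Indeed, otherwise $(yq)^e\in H$ by Lemma~\ref{l:G}(1), and Lemma~\ref{l:gh} gives $y^j\ne\top$.
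Let $w\le Z_N$ be given by Lemma~\ref{l:zimin} for $k=je$.

Every element of $\langle X\rangle$ has the form $g_0y_1g_1\cdots y_rg_r$ with $g_i\in G_0$ and $y_i\in X\setminus G$.
We claim that $r$ is bounded for products different from $\top$.
Replace each $g_i$ by the least of the elements $g_0,\dots,g_r$ in its chain; the product remains different from $\top$.
Now $(y_1g_1)\cdots(y_rg_r)$ is a word of length $r$ over at most $\kappa|X|$ letters.
If $r$ is large in terms of $N$ and $\kappa|X|$, it has a factor $\theta(Z_N)$, where $\theta$ substitutes nonempty words.
Then $\theta(w)\le\theta(Z_N)\ne\top$, so $\theta(x_1)^{je}\ne\top$.
This contradicts (\ref{e:nil}) and proves the claim.

Two products with the same letters $y_1,\dots,y_r$ and with comparable corresponding $g_i$ have a common lower bound in $U$, so they are comparable.
Hence $\langle X\rangle$ meets finitely many chains.
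\end{proof}

\begin{remark}
A weak commutativity identity is an identity
\[
xy_1x\cdots y_lx=x^{a_0}y_1x^{a_1}\cdots y_lx^{a_l}
\]
with $\sum a_i=l+1$ and not all $a_i=1$.
Its left-hand side has an instance, with $x=x_1$ and the $y_i$ other variables, that is a prefix of a Zimin word. So it implies (Z).
In a group, setting all $y_j$ except $y_i$ equal to $1$ shows that $x^{d_i}$ is central, where $d_i=a_0+\dots+a_{i-1}-i$.
The sequence $d_0,\dots,d_{l+1}$ starts and ends at $0$, is not constant, and drops by at most $1$ in each step, so some $d_i=\pm1$.
Thus the groups are abelian, and (K) gives (B).
Hence Theorem~\ref{t:knotted} contains \cite[Theorem~5.3]{GZ}.
The containment is proper: $x^4\le x$ implies (B) and (Z), and holds in $\m M_\Gamma$ for the non-abelian groups $\Gamma$ of exponent $3$.
\end{remark}

\section{Failure of the finite model property and undecidability}\label{s:neg}

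\subsection{Tests}
A \emph{test} is a formula built from negated inequalities by conjunction and disjunction, conjoined with $u\not\le v$, $v\not\le u$ and $u\vee v\not\le1$ for two distinguished variables $u,v$.
A URL in which a test has a solution is branching, and its bounds are $\top=u\vee v$ and $\bot=u\wedge v$.
So a test can express $x\neq\top$, by $\top\not\le x$.
It can also express $x=\top$, by ($x\wedge u\not\le\bot$ and $x\wedge v\not\le\bot$), and therefore $x\in U$.

\begin{lemma}\label{l:test}
From a test $\Phi$ one can compute a finite set of equations that holds in a URL iff $\Phi$ has no solution in it.
Hence a subvariety of $\SRL$ lacks the FMP if some test has a solution in one of its URLs but in none of its finite URLs.
\end{lemma}

\begin{proof}
The negation of $\Phi$ is a conjunction of clauses ($1\le p_1$ or $\dots$ or $1\le p_k$).
Replace each clause by the equation $1=(p_1\wedge1)\vee\dots\vee(p_k\wedge1)$.
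The clause always implies the equation.
The converse holds in branching URLs, because ${\downarrow}1$ is totally ordered there.
\end{proof}

\begin{prop}\label{p:B}
If a subvariety $\V$ of $\SRL$ satisfies \textup{(K)} and has the FMP, then it satisfies \textup{(B)}.
\end{prop}

\begin{proof}
Let $\V$ satisfy $x^m\le x^n$, put $e=|m-n|$, and suppose that $\m M_\Gamma\in\V$ for a group $\Gamma$ that is not locally finite.
Then $\Gamma$ has exponent dividing $e$, and some $g_1,\dots,g_d$ generate an infinite submonoid.
Let $s$ bound the orders of the finite $d$-generated groups of exponent dividing $e$.
Choose monoid words $w_0,\dots,w_s$ that take distinct values at $g_1,\dots,g_d$.
Put $\tilde x=x\wedge(x^{e-1}\backslash1)$, so that $\tilde x^e\le1$ always holds and $\tilde g=g$ for $g\in\Gamma$.
Consider the test stating that $\tilde x_1,\dots,\tilde x_d\in U$ and that the elements $w_i(\tilde x_1,\dots,\tilde x_d)$ are pairwise incomparable.
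It has a solution in $\m M_\Gamma$.
A solution in a finite URL of $\V$ would have all $\tilde x_i\in G$.
By Lemma~\ref{l:G}, their classes would generate a finite group of exponent dividing $e$ with more than $s$ elements, which is impossible.
\end{proof}

\subsection{Unilinear residuated lattices from queue automata}
A \emph{queue automaton} has a finite set $Q$ of states, a finite alphabet $\Delta$, a map $\delta:Q\times\Delta\to Q\times\Delta^*$, an initial state $q_0$ and an initial queue $w_0$.
In state $q$ it removes the first letter $d$ of the queue and, if $\delta(q,d)=(p,o)$, it appends the \emph{output} $o$ and enters state $p$.
These automata simulate tag systems, so it is undecidable whether a given state is reached \cite{Min}.
We call the automaton \emph{admissible} if $w_0$ and all outputs are nonempty, and the infinite word $\eta$ of letters that it reads is square-free.

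Fix an admissible automaton.
We use an alphabet $\Lambda$ consisting of two end markers $\Lm,\Rm$, three copies $d,d',d''$ of each $d\in\Delta$, \emph{heads} $r_q$ and $c_{q,d}$, and \emph{records} $[q,d]$.
The records store the history of the computation, which is the usual way to make a machine reversible.
For $q\in Q$, $d,f\in\Delta$ and $\delta(q,d)=(p,o)$ we take the rewriting rules
\begin{align*}
&\text{(R1)}\quad \Lm\,r_q\,d''\to d\,\Lm\,c_{q,d}, &&\text{(R2)}\quad c_{q,d}\,f''\to f'\,c_{q,d},\\
&\text{(R3)}\quad c_{q,d}\,\Rm\to o'\,r_p\,\Rm\,[q,d], &&\text{(R4)}\quad f'\,r_q\to r_q\,f''.
\end{align*}
Starting from $C_0=\Lm\,w_0'\,r_{q_0}\Rm$, exactly one rule applies at each stage, and we obtain distinct words $C_0\to C_1\to\cdots$ of the form
\begin{equation}\label{e:conf}
C_i=w_1\,\Lm\,w_2'\,h\,w_3''\,\Rm\,\rho .
\end{equation}
Here $h$ is a head, $w_1w_2w_3$ is a prefix of $\eta$, and $\rho$ lists the records of the completed steps in reverse order.
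The length of $w_1$ tends to infinity.
Each $C_i$ is square-free, because its four blocks are square-free and $\Lm$, $h$, $\Rm$ occur only once.
Inspecting the neighbors of the head shows that $C_0$ contains no right-hand side of a rule, and that $C_{i-1}$ is the only word that rewrites to $C_i$ in one step.

\begin{lemma}\label{l:local}
If $C_i=\alpha y\beta$ and $C_j=\alpha z\beta$ with $i\le j$, then $y\to^*z$.
\end{lemma}

\begin{proof}
Let $i<j$. Counting from the left, let $\lambda$ be the first position involved in one of the steps from $C_i$ to $C_j$.
We claim that $C_i$ and $C_j$ differ at position $\lambda$.
If (R1) is used, then $\lambda$ is the position of $\Lm$ in $C_i$, and $C_j$ has a letter of $\Delta$ there.
Otherwise the steps consist of some uses of (R2), at most one use of (R3), and some uses of (R4), in this order.
Then $\lambda$ is the smaller of the positions of the head in $C_i$ and in $C_j$.
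If these positions differ, only one of the two words has a head at $\lambda$.
If they agree, the head has turned, so it is of type $c$ in $C_i$ and of type $r$ in $C_j$.
This proves the claim, and shows that no step involves $\alpha$.

Now count from the right.
If (R3) is used, the first position involved is that of $\Rm$ in $C_i$, and $C_j$ has a record there.
Otherwise the steps are uses of (R4), (R1), (R2), in this order, and the first position involved is again the smaller of the two positions of the head.
As before, $C_i$ and $C_j$ differ there, so no step involves $\beta$.
\end{proof}

Let $P$ be the set of all factors of the $C_i$, including the empty word.
It is closed under applying rules in both directions.
Order it by $z\le y$ iff $y\to^*z$, and put $A=P\cup\{\bot,\top\}$, where $\bot$ and $\top$ are new bounds.
The product of $y,z\in P$ is their concatenation if that lies in $P$, and is $\top$ otherwise.
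We let $\bot$ be absorbing in $A$, and $\top$ absorbing in $A\setminus\{\bot\}$.

\begin{prop}\label{p:A}
These definitions give a branching URL $\m A$, which satisfies $x^m\le x^n$ whenever $m\ge1$ and $n\ge2$.
No subvariety of $\SRL$ that contains $\m A$ has the FMP.
\end{prop}

\begin{proof}
Multiplication is associative since $P$ is closed under factors, and it preserves the order since $P$ is closed under the rules in both directions.
Let $\alpha y\beta=C_i$.
By Lemma~\ref{l:local}, the words $z$ comparable to $y$ are exactly those for which $\alpha z\beta$ is some $C_j$, and they are ordered by decreasing $j$.
So $P$ is a disjoint union of incomparable chains, in each of which every nonempty subset has a greatest element.
The same lemma shows that if $xy$ and $xz$, or $yx$ and $zx$, are comparable elements of $P$, then so are $y$ and $z$.
A nonempty subset of $A$ has either a greatest element or two incomparable elements.
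It follows that $A$ is a complete unilinear lattice and that multiplication distributes over all joins.
So we obtain a URL \cite[Corollary~3.12]{GJKO}.
It is branching since $\Lm$ and $\Rm$ are incomparable and $1\in P$.
The knotted identities hold because $x^2=\top$ for $x\ne1,\bot$.

Let $\Phi$ be the test in the variables $\Lambda$, with $u=\Lm$ and $v=\Rm$, which states that
\begin{itemize}
\item every letter is in $U$, $C_0\ne\top$, and $d^2=\top$ for all $d\in\Delta$;
\item for every rule $y\to z$, either $y=\top$, or else $y\not\le z$ and $y\vee z\ne\top$.
\end{itemize}
It has a solution in $\m A$: interpret a letter as itself if it lies in $P$, and as $\top$ otherwise.
For a solution in any URL we have $z\le y$ for every rule $y\to z$, so
\begin{equation}\label{e:nottop}
C_i\le C_0\ne\top\qquad\text{for all } i.
\end{equation}
Suppose that this URL is finite.
By Ramsey's theorem, for large $i$ the block $w_1$ of $C_i$ has a nonempty factor with idempotent value $f$, and $f\neq\top$ by (\ref{e:nottop}).
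Since $f(1\vee f)=f$, we have $f\in H$.
If $d$ is the first letter of this factor, Lemma~\ref{l:gh} gives $d^2\ne\top$, a contradiction.
Now Lemma~\ref{l:test} applies.
\end{proof}

\subsection{Characterization}
For $k\ge1$ and $r=6k+2$, consider the substitution
\[
\gamma(a_{ij})=a_{i1}a_{j2}a_{i3}a_{j4}\cdots a_{i,r-1}a_{jr}
\]
on the alphabet $\{a_{ij}:1\le i,j\le r\}$.
Let $\xi=\gamma(\xi)$ be the infinite word that has all $\gamma^l(a_{11})$ as prefixes.
The letter $a_{11}$ occurs in $\xi$ at positions $1$ and $r+1$, so every factor of $\xi$ occurs infinitely often.
We use the following result of Sapir \cite{Sapir}, in the form stated in \cite[Section~2.2]{ADV}.

\begin{theorem}[Sapir]\label{t:sapir}
Let $t=t'$ be a semigroup identity with the same variables on both sides, at most $k$ in number, that implies no nontrivial identity $Z_{k+1}=z$.
If $\theta$ substitutes nonempty words and $\theta(t)$ is a factor of $\xi$, then $\theta(t)=\theta(t')$.
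\end{theorem}

Zimin words are square-free, so applying this to $x^2=x^3$ shows that $\xi$ is square-free.

\begin{theorem}\label{t:char}
Let $\V$ be axiomatized relative to $\SRL$ by a finite set $\Sigma$ of inequalities between monoid words.
The following are equivalent.
\begin{enumerate}
\item $\V$ has the FEP.
\item $\V$ has the FMP.
\item $\V$ satisfies \textup{(K)}, \textup{(B)} and \textup{(Z)}.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Theorem~\ref{t:knotted}, only (2)$\Rightarrow$(3) needs proof.
If in each member of $\Sigma$ every variable occurs equally often on both sides, then $\V$ contains the ordered group $\mathbb Z$.
This group is not stable, so the FMP fails by Lemma~\ref{l:stable}.
Hence some variable is unbalanced, and setting the others equal to $1$ gives (K).
Then (B) holds by Proposition~\ref{p:B}.
Suppose that (Z) fails. We will find an admissible automaton with $\m A\in\V$, contradicting Proposition~\ref{p:A}.

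Call a word \emph{rigid} if $\theta(s)=\theta(t)$ whenever $s\le t$ is in $\Sigma$, $\theta$ substitutes possibly empty words, and $\theta(t)$ is a factor of the word.
The failure of (Z) shows that all Zimin words are rigid.
Moreover, $s$ and $t$ have the same variables.
Indeed, a variable occurring only in $s$ would contradict the rigidity of the empty word, and one occurring only in $t$ would give $1\le x^l$ and make $\V$ trivial.

Let $\Sigma'$ consist of the inequalities with nonempty sides obtained by deleting variables from members of $\Sigma$ and from their mirror images.
For $s\le t$ in $\Sigma'$, consider the identity $tyt=syt$, where $y$ is a new variable.
An instance of either side within a Zimin word contains an instance of $t$, and Zimin words are rigid palindromes.
So applying this identity never changes a Zimin word, and Theorem~\ref{t:sapir} applies to all these identities once $k$ is large.
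Every factor $\theta(t)$ of $\xi$ extends to a factor $\theta(t)\theta(y)\theta(t)$, so $\theta(s)=\theta(t)$.
Therefore the set $\mathcal F$ of factors of $\xi$ and their reversals consists of rigid words.
These words are square-free and can be extended within $\mathcal F$ on either side.

Next, if $w\in\mathcal F$ and $\#$ is a new letter, then $w\#$ is rigid.
It suffices to consider the case $\theta(t)=v\#$ with $v\in\mathcal F$.
Erasing all letters except $\#$, and then erasing only $\#$, shows that $\theta(s)=v_1\#v_2$ with $v_1v_2=v$.
Now substitute for $\#$ a word $g$ with $|g|=|v_2|$ and $vg\in\mathcal F$.
Rigidity gives $v_1gv_2=v_1v_2g$, so $g=v_2$.
As $vg$ is square-free, $v_2$ is empty, as required.
Symmetrically, $\#w$ is rigid.

Take the automaton with one state $q$, with $\delta(q,d)=(q,\gamma(d))$, and with $w_0$ equal to $\gamma(a_{11})$ without its first letter.
It reads $\xi$ without its first letter, so it is admissible.
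The four blocks of (\ref{e:conf}) are copies of words of $\mathcal F$ over disjoint alphabets, separated by the markers $\Lm,h,\Rm$.
Let $\theta(t)$ be a factor of $C_i$.
Erase all letters except those of one block and an adjacent marker, or all letters except two markers.
Each such erasure turns $C_i$ into a rigid word, so it gives the same result on $\theta(s)$ and on $\theta(t)$.
Thus $\theta(s)$ has the same markers in the same order as $\theta(t)$, with the same block contents in the same gaps.
So $\theta(s)=\theta(t)$, and $C_i$ is rigid.

Finally, evaluate $s\le t$ in $\m A$.
If some variable has value $\bot$, then $s=\bot$.
Otherwise either $t=\top$, or $t$ evaluates to a factor of some $C_i$ and then $s=t$.
Hence $\m A\in\V$.
\end{proof}

\begin{theorem}\label{t:undec}
If a subvariety of $\SRL$ contains the algebras $\m A$ of all admissible automata, then its equational theory is undecidable.
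In particular, this holds for $\SRL$.
\end{theorem}

\begin{proof}
Take any queue automaton and a state $q$.
Add a blank letter, which the automaton reads without changing state and with empty output.
Choose $r=6k+2$ larger than the lengths of $w_0$ and of all outputs, and pad with blanks every output to length $r$ and $w_0$ to length $r-1$.
Then give each letter a second coordinate among the $a_{ij}$.
The second coordinates of $w_0$ spell $\gamma(a_{11})$ without its first letter.
On reading a letter with second coordinate $a$, the automaton produces an output whose second coordinates spell $\gamma(a)$.
The new automaton reaches the same states as the old one.
It is admissible, because the second coordinates of $\eta$ spell $\xi$ without its first letter.

Add the conjunct $r_q=\top$ to the test $\Phi$ from the proof of Proposition~\ref{p:A}.
If $q$ is reached, then $r_q$ occurs in some $C_i$, so by (\ref{e:nottop}) the test has no solution in any URL.
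If $q$ is not reached, then $r_q\notin P$ and the test has a solution in $\m A$.
So the equations of Lemma~\ref{l:test} hold in the subvariety iff $q$ is reached.
\end{proof}

\begin{corollary}
Let $\V$ be axiomatized relative to $\SRL$ by $x^m\le x^n$, where $m\ne n$.
\begin{enumerate}
\item If $m=0$ or $n=0$, then $\V$ has the FEP.
\item If $n=1$ and $m\ge2$, then $\V$ has the FEP iff all groups of exponent dividing $m-1$ are locally finite.
In particular, it has the FEP for $m\in\{2,3,4,5,7\}$, and it lacks the FMP for all sufficiently large $m$.
\item If $m\ge1$ and $n\ge2$, then $\V$ lacks the FMP and its equational theory is undecidable.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If $m=0$, then $\V$ is trivial.
If $n=0$, then $\V$ contains no $\m M_\Gamma$ and satisfies $x_1^{m+1}\le Z_1$, so Theorem~\ref{t:knotted} applies.

(2) The axiom itself gives (Z), and $\m M_\Gamma\in\V$ iff the exponent of $\Gamma$ divides $m-1$.
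So the equivalence follows from Theorem~\ref{t:char}.
Groups of exponent $1,2,3,4$ or $6$ are locally finite, while this fails for every sufficiently large exponent; see \cite{Adian}.

(3) This follows from Proposition~\ref{p:A} and Theorem~\ref{t:undec}.
\end{proof}

\end{document}
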